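\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dhef}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\HH{\mathcal{H}}
\def\KK{\mathcal{K}}
\def\OO{\mathcal{O}}
\def\DD{\mathcal{D}}
\def\FF{\mathcal{F}}
\def\PP{\mathcal{P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The electric field in hard superconductors]
{The electric field in three--dimensional anisotropic hard superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}


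\keywords{Bean's model, curl constraint, Lagrange multipliers, power law approximation}
\subjclass[2020]{Primary 35Q61; Secondary 49J40, 49J45, 35B45}

\begin{abstract}
We study Bean's critical state model in a bounded Lipschitz sample of $\R^3$,
when the set of admissible currents has curvatures between two positive
constants. We prove that the electric field exists as a function in $L^q$ for
some $q>1$, with $q=2$ in convex samples, and that it is unique even among
measures. It is the strong limit of the electric fields given by the power law,
and the weak limit of those given by the quasistatic variational scheme.

Examples show that no $q>1$ works for all samples, that existence fails without
the lower bound on the curvatures, and that uniqueness fails without the upper
bound.
\end{abstract}

\maketitle

\section{Introduction}

A hard superconductor exposed to a varying magnetic field produces heat. The
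motion of the magnetic flux induces an electric field $E$, and the power
$E\cdot J$ lost per unit volume, where $J$ is the current density, governs the
thermal stability of the sample. A macroscopic theory should therefore determine
$E$, as well as the magnetic field $H$.

In Bean's critical state model \cite{Bean} the current is confined to a compact
convex set $\Delta\subset\R^3$, which is a ball if the material is isotropic.
The electric field vanishes where $J$ is interior to $\Delta$, and elsewhere it
is an outer normal to $\Delta$ at $J$, of unspecified length. This multivalued
relation is the formal limit, as $p\to\infty$, of the power law
\begin{equation}\label{f:power}
E=\rho(J)^{p-1}D\rho(J),
\end{equation}
where $\rho$ is the gauge of $\Delta$. Thus $E$ is a Lagrange multiplier for a
pointwise constraint on $\curl H$. The energy balance bounds it only in $L^1$,
and does not prevent the losses from concentrating on a surface.

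Our starting point is the paper \cite{CM} by Crasta and Malusa. For a
three--dimensional sample of class $C^{1,1}$ they showed that, in a single time
step, the magnetic fields given by the power law converge to the solution of the
minimum problem of Bad\'\i a and L\'opez \cite{BL}. They obtained the electric
field, and the limit of vanishing time step, for an infinite cylinder in an
axial field, assuming that the cross section is of class $C^2$ and that the
relevant section of $\Delta$ is of class $C^2$ with positive curvature. In that
geometry the constraint acts on the gradient of a scalar function, and $E$ is
found by integrating along the rays of a distance function. A general body has
no such rays.

In three dimensions the magnetic field is by now well understood: it solves a
variational inequality \cite{Pr96}, and for isotropic materials it is the limit
of the solutions of the $p$--curl system \cite{Yin,YLZ,MRS} (see \cite{BP00} for
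the scalar case). Less is known about the electric field. Dual formulations were
introduced by Prigozhin \cite{Pr04} and by Barrett and Prigozhin \cite{BP06};
as in perfect plasticity, they are coercive only in nonreflexive spaces.
Azevedo, Rodrigues and Santos \cite{ARS} constructed generalized multipliers for
a class of constraints which includes the curl. In the survey
\cite[Section~2.3]{RS} such multipliers are elements of $(L^\infty)'$, and it is
pointed out that further properties are known only for the gradient of a scalar
function. We are not aware of earlier results on the integrability, the
uniqueness or the strong approximation of the electric field in a general
three--dimensional sample.

The aim of this paper is to settle these three questions. We consider a bounded
Lipschitz sample $A$, and a set $\Delta$ whose curvatures are bounded above and
below by positive constants. Our main result, Theorem~\ref{t:main}, states that
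Bean's model has exactly one solution $(H,E)$, even if $E$ is allowed to be a
measure, and that $E\in L^2(0,T;L^q(A))$ for some $q>1$, with $q=2$ if $A$ is
convex. Moreover the fields $(H_p,E_p)$ given by \eqref{f:power} satisfy
\[
\sup_{0\le t\le T}\|H_p(t)-H(t)\|_{L^2}=o(p^{-1/2}),\qquad
E_p\to E\ \text{ strongly in } L^r(A\times(0,T)),\quad r<q .
\]
This holds with the boundary condition used in \cite{CM} and, for samples
without handles, also when the magnetic field is computed in the whole space.

The paper is arranged as follows. Sections~\ref{s:not} and~\ref{s:phys} fix the
notation and the model. In Section~\ref{s:pot} we construct a vector potential
for the current which vanishes linearly at the boundary. In Section~\ref{s:est}
we use it to prove the inequality $\|E_p\|_{L^q}\le C\|\curl E_p\|_{L^2}$, with
$C$ independent of $p$. Section~\ref{s:uni} deals with uniqueness, and the main
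theorem is proved in Section~\ref{s:lim}. In Section~\ref{s:quasi} we return to
the minimum problems of \cite{CM}: we identify the term of order $1/p$ in their
minimum values, and we let the time step go to zero. Finally, in
Section~\ref{s:ex} we show that neither bound on the curvatures can be removed,
and that $q$ cannot be chosen independently of the sample.

Some of the methods have well known ancestors. The estimate of
Section~\ref{s:est} is modelled on the integral estimates of De Pascale, Evans
and Pratelli \cite{DEP} for transport densities, which correspond to a gradient
constraint. Differentiating the equation controls the derivatives of the
dissipation only in the directions orthogonal to $E$. The point here is that
these are precisely the derivatives which appear in the curl of $E$ multiplied
by a function of the dissipation. The uniqueness proof combines a difference
quotient estimate, in the spirit of stress regularity in plasticity \cite{BF},
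with the renormalization idea of DiPerna and Lions \cite{DL}. Strong convergence
is deduced from strict convexity, as in \cite{Vis}.

\section{Notation and preliminaries}\label{s:not}

Throughout the paper $A\subset\R^3$ is a bounded connected open set with
Lipschitz boundary, $A_T=A\times(0,T)$, and $d(x)=\dist(x,\R^3\setminus A)$.
For $\delta>0$ we fix $\zeta_\delta\in C^\infty_c(A)$ with
$0\le\zeta_\delta\le1$, $\zeta_\delta=1$ on $\{d\ge\delta\}$ and
$|\nabla\zeta_\delta|\le C/\delta$. We use the same symbols for spaces of scalar
and of vector valued functions, and $\chi_Y$ is the characteristic function of
$Y$.

Let $\kappa\ge0$ be a smooth radial function with integral one, supported in the
unit ball, and let $\kappa_r(x)=r^{-3}\kappa(x/r)$. For a function or a measure
$g$ we write $[g]_r=g*\kappa_r$. Like every nonnegative function with bounded
second derivatives, $\kappa$ satisfies $|\nabla\kappa|^2\le C\kappa$.

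Let $\Delta\subset\R^3$ be a compact convex set having $0$ in its interior. We
denote by $\rho$ its gauge, by $\sigma(e)=\max_{j\in\Delta}e\cdot j$ its support
function, and by $I_\Delta$ its indicator function. Then
$e\cdot j\le\sigma(e)\rho(j)$, and $e\in\partial I_\Delta(j)$ if and only if
$j\in\Delta$ and $e\cdot j=\sigma(e)$. If $E$ is a vector measure, $\sigma(E)$
is the positive measure $\sigma(dE/d|E|)\,|E|$.

In the rest of this section and in Sections~\ref{s:est}--\ref{s:quasi} we assume
that, for some $\Lambda\ge1$,
\begin{equation}\label{f:hyp}
\rho^2\in C^{1,1}(\R^3),\qquad
\Lambda^{-1}I\le D^2(\rho^2/2)\le\Lambda I\quad\text{a.e.}
\end{equation}
This is the case if $\partial\Delta$ is of class $C^2$ with positive principal
curvatures. No symmetry is required. The conjugate function $\sigma^2/2$ obeys
the same bounds, the map $n=D(\rho^2/2)$ is a bi--Lipschitz bijection of $\R^3$,
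and $\sigma(n(j))=\rho(j)$, $n(j)\cdot j=\rho(j)^2$. The uniform convexity of
$\rho^2/2$ gives
\begin{equation}\label{f:unif}
n(j)\cdot(j-j')\ge\frac1{2\Lambda}|j-j'|^2
\qquad\forall j\in\partial\Delta,\ j'\in\Delta .
\end{equation}

We always take $p\ge5$, and set $s=p/(p-1)\in(1,5/4]$ and $F=\sigma^s/s$. Since
$F$ is the conjugate of $\rho^p/p$, the law \eqref{f:power} is equivalent to
$J=DF(E)$, and it implies
\[
\rho(J)=\sigma(E)^{s-1},\qquad E\cdot J=\sigma(E)^s=\rho(J)^p .
\]
There are $c,C>0$, independent of $p$, such that for a.e.\ $\xi$ and every $v$
\begin{equation}\label{f:hess}
c(s-1)|\xi|^{s-2}I\le D^2F(\xi)\le C|\xi|^{s-2}I,\qquad
D^2F(\xi)v\cdot v\ge c|\xi|^{s-4}|v\times\xi|^2 .
\end{equation}
Indeed $D^2F=\sigma^{s-2}(\sigma D^2\sigma+(s-1)D\sigma\otimes D\sigma)$, while
$D^2(\sigma^2/2)=\sigma D^2\sigma+D\sigma\otimes D\sigma$, and the first pair of
inequalities follows. For the last one put
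$v'=v-(D\sigma\cdot v)\xi/\sigma$. As $D^2\sigma(\xi)\xi=0$ and
$D\sigma\cdot v'=0$, we have
$\sigma D^2\sigma\, v\cdot v=D^2(\sigma^2/2)v'\cdot v'\ge\Lambda^{-1}|v'|^2$,
and $|v'|\,|\xi|\ge|v\times\xi|$.

\section{The physical setting}\label{s:phys}

The sample occupies $A$, and the permeability is normalized to one. We write
$H=H_s+U$, where $H_s$ is the applied field and $U$ is the field generated by
the current $J=\curl U$. The magnetic field is computed in a region $\OO$, and
we treat two settings at once.
\begin{itemize}
\item[(I)] $\OO=A$, and the sample has no cavities, that is,
$\R^3\setminus\overline A$ is connected. The tangential component of $U$
vanishes on $\partial A$. This is the setting of \cite{CM}.
\item[(II)] $\OO=\R^3$, as in \cite{Pr96}, and the sample has no handles, that
is, every smooth curl--free field in $\R^3\setminus\overline A$ is a gradient.
\end{itemize}
Fields in $L^2(\OO)$ are extended by zero to $\R^3$, and $(\cdot,\cdot)$,
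$\|\cdot\|$ are the scalar product and the norm of $L^2(\OO)$. We set
\[
\begin{split}
\HH&=\{W\in L^2(\OO);\ \dive W=0\text{ in }\OO\},\\
X_r&=\{W\in\HH;\ \curl W\in L^r(\R^3),\ \curl W=0\text{ a.e.\ outside }A\},\\
\KK&=\{W\in X_\infty;\ \curl W\in\Delta\text{ a.e.}\}.
\end{split}
\]
Here $\curl W$ is taken in the sense of distributions in $\R^3$, which encodes
the boundary condition in case (I). In both cases
\begin{equation}\label{f:perp}
\HH^\perp=\{W\in L^2(\OO);\ \curl W=0\text{ in }\R^3\}.
\end{equation}
In case (II) this is the Helmholtz decomposition, and in case (I) both sides
consist of the gradients of functions in $H^1_0(A)$.

The data are the initial field $U_0$ and $f=-\partial_tH_s$. We assume that
\begin{equation}\label{f:data}
U_0\in\KK,\qquad f\in L^2(0,T;\HH)\cap L^2(0,T;H^1_{\rm loc}(A)).
\end{equation}
In case (I) this includes every spatially uniform $H_s\in H^1(0,T;\R^3)$.
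Faraday's law becomes
\begin{equation}\label{f:far}
\curl E(t)=\omega(t):=f(t)-\partial_tU(t)
\quad\text{in the sense of distributions in $A$, for a.e.\ $t$.}
\end{equation}

\begin{dhef}\label{d:sol}
Let $U\in H^1(0,T;\HH)$ satisfy $U(0)=U_0$ and $U(t)\in\KK$ for every $t$. The
pair $(U,E)$ is a \emph{solution} of Bean's model if $E\in L^1(A_T)$,
\eqref{f:far} holds, and $E\in\partial I_\Delta(\curl U)$ a.e.\ in $A_T$.
\end{dhef}

For measures, the constitutive law is replaced by an energy inequality.

\begin{dhef}\label{d:meas}
Given $W\in\KK$ and $\omega\in\HH$, a \emph{multiplier} for $(W,\omega)$ is a
finite vector measure $E$ on $A$ such that $\curl E=\omega$ in $A$ and
$\sigma(E)(A)\le(\omega,W)$. For $U$ as in Definition~\ref{d:sol}, the pair
$(U,E)$ is a \emph{measure solution} if $t\mapsto E(t)$ is weakly$^*$ measurable
and $E(t)$ is a multiplier for $(U(t),\omega(t))$ for a.e.\ $t$. In particular
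$\int_0^T|E(t)|(A)\,dt<\infty$.
\end{dhef}

The evolution under the power law is a gradient flow. The functional
$\PP_p(W)=\frac1p\int_A\rho(\curl W)^p$, set equal to $+\infty$ outside $X_p$,
is convex and lower semicontinuous in $\HH$. By
\cite[Thm.~3.6 and Lemma~3.3]{Bre} there is a unique $U_p\in H^1(0,T;\HH)$ with
$U_p(0)=U_0$ and $\omega_p:=f-\partial_tU_p\in\partial\PP_p(U_p)$ a.e., and
$\frac{d}{dt}\PP_p(U_p)=(\omega_p,\partial_tU_p)$. Hence
\begin{equation}\label{f:energy}
\int_0^t\big(\|\partial_tU_p\|^2+\|\omega_p\|^2\big)+2\PP_p(U_p(t))
\le\int_0^t\|f\|^2+\frac{2|A|}{p}.
\end{equation}
Let $E_p$ be associated with $J_p=\curl U_p$ by \eqref{f:power}. By
\eqref{f:perp}, projecting a field of $C_c^\infty(A)$ on $\HH$ does not change
its curl. Using these projections as variations, we find
$\curl E_p(t)=\omega_p(t)$ in $A$.

\section{A vector potential for the current}\label{s:pot}

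The results of this section do not require \eqref{f:hyp}.

\begin{lemma}\label{l:pot}
There are $C_0,C\ge1$, depending only on $A$ and $\Delta$, with the following
property. If $W\in X_r$, $5\le r\le\infty$, $J=\curl W$ and $j=\rho(J)$, then
there is a field $V$, vanishing outside $A$, such that $\curl V=J$ in $\R^3$ and
\begin{equation}\label{f:weak}
\big|\{x\in A;\ |V|>C_0\,t\,d\}\big|\le\frac{C}{t^4}\int_{\{j>t\}}j^4
\qquad\forall t>0 .
\end{equation}
In particular $V/d\in L^r(A)$.
\end{lemma}

\begin{proof}
Near a boundary point $A$ is the subgraph of a Lipschitz function, and the
signed distance from $\partial A$ (positive outside $A$) grows at a rate bounded
from below in the vertical direction. Gluing these directions by a partition of
unity, we get $Z\in C_c^\infty(\R^3)$ and $c>0$ such that the flow $\Phi_\tau$
of $Z$ satisfies
\begin{equation}\label{f:flow}
\Phi_\tau(x)\notin\overline A\qquad\text{whenever } d(x)<c\tau,\ 0<\tau\le1 .
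\end{equation}
Write $\Phi_\tau^*Y=(D\Phi_\tau)^T\,Y\circ\Phi_\tau$. Since $\dive J=0$,
Cartan's homotopy formula gives
\[
J=\curl V_1+J_1,\qquad V_1=-\int_0^1\Phi_\tau^*(J\times Z)\,d\tau,
\]
where $J_1=\curl\Phi_1^*W=(\det D\Phi_1)(D\Phi_1)^{-1}J\circ\Phi_1$. By
\eqref{f:flow},
\[
|V_1|\le Cd\,\mathcal Mj,\qquad
\mathcal Mj(x)=\sup_{0<a\le1}\frac1a\int_0^a j(\Phi_\tau(x))\,d\tau .
\]
The operator $\mathcal M$ is bounded in $L^4$, by the one--dimensional maximal
theorem and the boundedness of the Jacobians of the flow:
\[
\int(\mathcal Mj)^4\le C\int\!\!\int_0^1(\mathcal Mj)^4(\Phi_\tau(x))\,d\tau\,dx
\le C\int\!\!\int_0^2j^4(\Phi_\tau(x))\,d\tau\,dx\le C\int j^4 .
\]

The field $J_1$ is supported in $Q=\Phi_{-1}(\overline A)$, which is a compact
subset of $A$. Its Biot--Savart field $B=\curl\big((4\pi|x|)^{-1}*J_1\big)$
satisfies $\curl B=J_1$ and $\|B\|_{L^\infty}\le C\|j\|_{L^4}$. Moreover
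$B=\nabla\psi$ in $\R^3\setminus Q$. In case (I) this holds because
$B-\Phi_1^*W$ is curl--free in $\R^3$ and $\Phi_1^*W$ vanishes outside $Q$, and
in case (II) because $\R^3\setminus Q$ is diffeomorphic to
$\R^3\setminus\overline A$. We let $\psi$ vanish at a fixed point of each of the
finitely many components of $\R^3\setminus Q$. Fix $\zeta\in C_c^\infty(A)$
equal to one near $Q$, and put $V_2=B-\nabla((1-\zeta)\psi)$. This field has
curl $J_1$, it vanishes outside the support of $\zeta$, and
$|V_2|\le C\|B\|_{L^\infty}$.

Hence $V=V_1+V_2$ satisfies $\curl V=J$ and $|V|\le C_1d\,\mathcal Tj$, where
$\mathcal Tj=\mathcal Mj+\|j\|_{L^4}$ is sublinear and bounded in $L^4(A)$. Since
$\mathcal Tj\le(1+|A|^{1/4})t+\mathcal T(j\chi_{\{j>t\}})$, Chebyshev's
inequality gives \eqref{f:weak}. The last assertion is clear for $r=\infty$, and
otherwise it follows by integrating \eqref{f:weak} against $t^{r-1}dt$.
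\end{proof}

\begin{lemma}\label{l:green}
Let $\omega\in\HH$, $W\in X_r$, $5\le r\le\infty$, and $J=\curl W$. Let $E$ be a
finite vector measure on $A$ with $\curl E=\omega$ in $A$.
\begin{itemize}
\item[(i)] If $E\in L^{r'}(A)$, $1/r+1/r'=1$, then $\int_AE\cdot J=(\omega,W)$.
\item[(ii)] If $r=\infty$, then
$\displaystyle\lim_{\delta\to0}\limsup_{\tau\to0}
\Big|\int_A\zeta_\delta[J]_\tau\cdot dE-(\omega,W)\Big|=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V$ be given by Lemma~\ref{l:pot}. Then $(\omega,W)=(\omega,V)$ by
\eqref{f:perp}. Testing the equation with $\zeta_\delta[V]_\tau$ we get
\[
\int_A\zeta_\delta[J]_\tau\cdot dE=\int_A\zeta_\delta\,\omega\cdot[V]_\tau
-\int_A(\nabla\zeta_\delta\times[V]_\tau)\cdot dE .
\]
For $\tau<\delta$ the last term is bounded by $C\|V/d\|_{L^r}$ times the
$L^{r'}$ norm of $E$ (its total variation, if $r=\infty$) on $\{0<d<\delta\}$.
Let $\tau\to0$ and then $\delta\to0$.
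\end{proof}

\begin{rk}\label{r:VI}
By (i), every solution is a measure solution. If $W\in\KK$, then
$[\curl W]_\tau\in\Delta$, so that by (ii) every measure solution satisfies
\begin{equation}\label{f:VI}
(\omega(t),W)\le\sigma(E(t))(A)\le(\omega(t),U(t))\qquad\forall W\in\KK .
\end{equation}
Thus $(f-\partial_tU,W-U)\le0$ for every $W\in\KK$. If $U$ and $\tilde U$ solve
this variational inequality, then $\frac d{dt}\|U-\tilde U\|^2\le0$. Hence $U$
is determined by the data.
\end{rk}

\section{An estimate for the electric field}\label{s:est}

In this section time plays no role. We assume that
\begin{equation}\label{f:stat}
W\in X_p,\qquad J=\curl W=DF(E)\ \text{ in }A,\qquad \omega:=\curl E\in L^2(A),
\end{equation}
and we set $w=\sigma(E)\in L^s(A)$. Given $0<\eps\le2-s$ and $L>2$, we use the
bounded weight
\[
\theta(t)=\big(\min\{\max\{t,2\},L\}\big)^\eps .
\]
Notice that $\theta\ge1$, $0\le t\theta'\le\eps\theta\chi_{\{t>2\}}$, and
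$\theta(t)t^{s-2}\le2$ for $t\ge1$. We put $\alpha=0$ if $A$ is convex, and
$\alpha=1$ otherwise. The constants $c,C$ depend only on $A$ and $\Delta$, and
never on $p$, $\eps$ or $L$.

\begin{lemma}\label{l:cacc}
For every vector field $\Psi\in C_c^\infty(A)$,
\begin{multline}\label{f:cacc}
\Big|\int_A\theta(w)\,(E\cdot\curl\Psi-\omega\cdot\Psi)\Big|\\
\le C\eps\Big(\int_A|\omega|^2+\alpha\,\theta(w)w^s\Big)^{1/2}
\Big(\int_A\theta(w)w^{2-s}\frac{|\Psi|^2}{d^2}\Big)^{1/2}.
\end{multline}
\end{lemma}

\begin{proof}
\emph{Step 1: regularization.}
By Lemma~\ref{l:green}(i), $DF(E)$ is orthogonal to all curl--free fields in
$L^s(A)$. Since $F$ is strictly convex, $E$ is the unique minimizer of
$\int_AF$ among the fields in $L^s(A)$ with curl $\omega$.

Let $A_k\Subset A$ be smooth domains increasing to $A$, convex if $A$ is convex,
and let $r_k\to0$ with $0<r_k<\dist(A_k,\partial A)$. Set $a_k=[E]_{r_k}$ and
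$F_k=[F]_{r_k}$. Then
\begin{equation}\label{f:Fk}
\sigma\le(sF_k)^{1/s}\le\sigma+Cr_k ,
\end{equation}
and by \eqref{f:hess} the eigenvalues of $D^2F_k(\xi)$ lie between two positive
multiples (depending on $k$ and $p$) of $(1+|\xi|)^{s-2}$. Let $\phi_k$ minimize
$\int_{A_k}F_k(a_k+\nabla\phi)$ in $W^{1,s}(A_k)$. It solves a conormal problem
with smooth data for a nondegenerate elliptic equation with standard
$s$--growth. Such solutions are bounded and have H\"older continuous gradient up
to the boundary (see \cite[Ch.~10]{LU} and \cite[Thm.~2]{Lie}), hence
$\phi_k\in C^\infty(\overline{A_k})$ by Schauder theory.

Put $E_k=a_k+\nabla\phi_k$ and $w_k=(sF_k(E_k))^{1/s}$ in $A_k$, and extend them
by zero. We have $\curl E_k=[\omega]_{r_k}$ in $A_k$, and
\[
\limsup_k\int_AF(E_k)\le\lim_k\int_{A_k}F_k(a_k)=\int_AF(E).
\]
The minimality of $E$ implies that $E_k\rightharpoonup E$ in $L^s(A)$ and
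$\int_AF(E_k)\to\int_AF(E)$. By strict convexity the convergence is strong
\cite{Vis}, and by \eqref{f:Fk} also $w_k\to w$ in $L^s(A)$.

\emph{Step 2: the derivatives orthogonal to $E$.}
In this step $k$ is large and fixed, and $E,w,\omega,J$ stand for $E_k$, $w_k$,
$[\omega]_{r_k}$, $DF_k(E_k)$. Thus $\dive J=0$ in $A_k$ and $J\cdot\nu=0$ on
$\partial A_k$, where $\nu$ is the outer normal. Let $S=D^2F_k(E)$ and
$|v|_S^2=Sv\cdot v$. On the set $\{w\ge1\}$ the quantities $|E|$ and $w$ are
comparable, and
\begin{equation}\label{f:S}
|J|\le Cw^{s-1},\qquad cw^{s-4}|v\times E|^2\le|v|_S^2\le Cw^{s-2}|v|^2 .
\end{equation}
This follows from \eqref{f:hess}, using Jensen's inequality for
$\xi\mapsto|v\times\xi|^2$ in the lower bound.

Let $M=DE$, so that $DJ=SM$, $(M-M^T)v=\omega\times v$ and
$M^TJ=w^{s-1}\nabla w$. The field $Y=(DJ)J$ can then be written as
\[
Y=S\,(w^{s-1}\nabla w+\omega\times J).
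\]
Since $\dive J=0$, we have $\dive Y=\tr((SM)^2)=\tr(N^2)$, with
$N=S^{1/2}MS^{1/2}$. As $4\tr(N^2)=|N+N^T|^2-|N-N^T|^2$, we obtain
\begin{equation}\label{f:boch}
\dive Y\ge-Cw^{2s-4}|\omega|^2\qquad\text{on }\{w\ge1\}.
\end{equation}
If $A_k$ is convex, differentiating $J\cdot\nu=0$ along the tangent field $J$ we
find $Y\cdot\nu=-(D\nu\,J)\cdot J\le0$ on $\partial A_k$. We choose $\eta=1$ if
$\alpha=0$, and $\eta=\dist(\cdot,\partial A_k)$ if $\alpha=1$. In both cases
$\eta^2Y\cdot\nu\le0$ on $\partial A_k$, $\eta\le C$ and
$|\nabla\eta|\le\alpha$.

Let $g(t)=\theta(t)(t-1)_+^2\,t^{-s}$ and $b=g'(w)w^{s-1}$. From
$tg'\ge(2-s)g$ and $s\le5/4$ we get
\begin{equation}\label{f:b}
\tfrac34\,g(w)w^{s-2}\le b\le3\theta(w)\chi_{\{w>1\}},\qquad
b\ge\tfrac3{16}\theta(w)\ \text{ on }\{w>2\}.
\end{equation}
We multiply \eqref{f:boch} by $\eta^2g(w)$ and integrate by parts:
\[
\int_{A_k}Y\cdot\nabla(\eta^2g(w))\le C\int_{A_k}\eta^2g(w)w^{2s-4}|\omega|^2 .
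\]
Set $\Theta=w^{(s-2)/2}(\eta|\omega|+w|\nabla\eta|)$. Expanding the left--hand
side, and using \eqref{f:S}, \eqref{f:b} and the Cauchy--Schwarz inequality for
$S$, we arrive at
\[
\int_{A_k}b\,\eta^2|\nabla w|_S^2\le
C\int_{A_k}b\,\big(\eta|\nabla w|_S\,\Theta+\Theta^2\big).
\]
By Young's inequality the left--hand side is at most $C\int b\,\Theta^2$.
Recalling that $\theta(t)t^{s-2}\le2$ for $t\ge1$, we conclude that
\begin{equation}\label{f:tang}
\int_{\{w>2\}}\eta^2\theta(w)w^{s-4}|\nabla w\times E|^2
\le C\int_{A_k}|\omega|^2+\alpha\,\theta(w)w^s .
\end{equation}

\emph{Step 3: conclusion.}
Take $k$ so large that $A_k$ contains the support of $\Psi$ and $\eta\ge cd$ on
this support. We have
\[
\big|\curl(\theta(w_k)E_k)-\theta(w_k)[\omega]_{r_k}\big|
\le\eps\,\frac{\theta(w_k)}{w_k}\,|\nabla w_k\times E_k|\,\chi_{\{w_k>2\}} .
\]
Together with \eqref{f:tang} and the Cauchy--Schwarz inequality, this gives
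\eqref{f:cacc} for $E_k$, $w_k$, $[\omega]_{r_k}$ on $A_k$. Since $\theta$ is
bounded and continuous, and $2-s\le s$, Step~1 allows us to let $k\to\infty$.
\end{proof}

\begin{theorem}\label{t:est}
There are $q\in(1,2]$ and $C>0$, depending only on $A$ and $\Delta$, such that
for every $p\ge5$ the relations \eqref{f:stat} imply
\[
\|E\|_{L^q(A)}\le C\,\|\curl E\|_{L^2(A)} .
\]
If $A$ is convex, one can take $q=2$.
\end{theorem}

\begin{proof}
By homogeneity it is enough to bound $\|w\|_{L^q}$ when
$\|\omega\|_{L^2}\le1$. Let $V$ be given by Lemma~\ref{l:pot}, and put $y=|V|/d$,
$j=\rho(J)=w^{s-1}$ and $N(t)=\theta(t^{p-1})\,t^p$. We shall estimate the finite
quantity
\[
X=\int_A\theta(w)w^s=\int_AN(j).
\]
Since $tN'\ge5N$, we have $N't^{-4}\le5(Nt^{-4})'$. Hence, by \eqref{f:weak} and
Fubini's theorem,
\[
\int_AN(y/C_0)=\int_0^\infty N'(t)\,|\{y>C_0t\}|\,dt
\le C\int_Aj^4\int_0^jN'(t)t^{-4}\,dt\,dx\le CX .
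\]
The function $N(t)/t^2$ is nondecreasing, so that
\[
\theta(w)w^{2-s}y^2=N(j)j^{-2}y^2\le C_0^2\big(N(j)+N(y/C_0)\big).
\]
Moreover $y^2\le C_0^2(1+N(y/C_0))$ and $\theta(w)^2\le4+\theta(w)w^{2-s}$.
Therefore
\begin{equation}\label{f:hardy}
\int_A\theta(w)w^{2-s}y^2\le CX,\qquad\int_A\theta(w)^2|V|^2\le C(1+X).
\end{equation}

As $\delta\to0$ we have $\zeta_\delta V/d\to V/d$ and
$\curl(\zeta_\delta V)\to J$ in $L^p(A)$, because $y\in L^p(A)$. Since
$(2-s)/s+2/p=1$, after a mollification we can take $\Psi=V$ in \eqref{f:cacc}.
Using $E\cdot J=w^s$ and \eqref{f:hardy}, we obtain
\[
X\le C(1+X)^{1/2}+C\eps\,(1+\alpha X)^{1/2}X^{1/2}.
\]
If $\alpha=1$ we choose $\eps=\eps_0:=\min\{3/4,\,1/(2C)\}$, and if $\alpha=0$
we choose $\eps=2-s$. In both cases $X$ is bounded independently of $p$ and $L$.
Letting $L\to\infty$ we get a bound for $\int_Aw^{s+\eps}$, which proves the
statement with $q=1+\eps_0$ and $q=2$ respectively.
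\end{proof}

\section{Uniqueness of the electric field}\label{s:uni}

The current prescribes the direction of $E$, so the difference of two electric
fields is a curl--free field $n(J)v$, with $v$ scalar. We are going to show that
$n(J)|v|$ is curl--free too, which forces $v=0$. We first give a meaning to $J$
on the null sets where a multiplier could concentrate.

Let $E$ be a multiplier for $(U,\omega)$, and let $J=\curl U$. We can write
$E=n(\bar J)\mu$, where $\mu=\sigma(E)$ and $\bar J$ is a Borel function with
values in $\partial\Delta$.

\begin{lemma}\label{l:dir}
As $\tau\to0$, $[J]_\tau\to\bar J$ in $L^2_{\rm loc}(A,\mu)$.
\end{lemma}

\begin{proof}
By \eqref{f:unif} and the definition of multiplier,
\[
\frac1{2\Lambda}\int_A\zeta_\delta\,|[J]_\tau-\bar J|^2d\mu
\le(\omega,U)-\int_A\zeta_\delta[J]_\tau\cdot dE ,
\]
and Lemma~\ref{l:green}(ii) applies.
\end{proof}

For a compact set $Q\subset A$ we define
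\[
\DD_r(E,Q)=r^{-5}\int_Q\int_{\{|h|<r\}}|J(x+h)-\bar J(x)|^2\,dh\,d\mu(x).
\]

\begin{lemma}\label{l:diff}
Let $Q\subset A$ be compact.
\begin{itemize}
\item[(i)] If $(U,E)$ is a measure solution, then
$\limsup_{r\to0}\int_0^T\DD_r(E(t),Q)\,dt<\infty$.
\item[(ii)] If $E$ is a multiplier for $(U,\omega)$ and
$\omega\in H^1_{\rm loc}(A)$, then $\limsup_{r\to0}\DD_r(E,Q)<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $\eta\in C_c^\infty(A)$ with $\eta=1$ on $Q$, let $r,\tau$ be small, and
let $|h|\le r$. Constants are independent of $r,\tau,h$, and $o(1)$ denotes a
quantity which tends to zero with $\tau$, uniformly in $h$. Since $\dive U=0$
and $J$ is bounded, $U(t)$ is bounded in $H^1_{\rm loc}(A)$, uniformly for
$t\in[0,T]$.

Write $\delta_hg=g(\cdot+h)-g$ and $L_h=-\delta_h-\delta_{-h}$, and set
\[
\begin{split}
P(x)&=\int_0^1\big([J]_\tau(x-ah)-[J]_\tau(x+ah)\big)\times h\,da,\\
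\psi(x)&=\int_0^1\big(U(x-ah)-U(x+ah)\big)\cdot h\,da .
\end{split}
\]
From $J\times h=(DU)h-\nabla(U\cdot h)$ we get $P=L_h[U]_\tau-\nabla[\psi]_\tau$,
whence $\curl P=L_h[J]_\tau$. Testing \eqref{f:far} with $\eta^2P$ gives
\begin{equation}\label{f:test}
\int_0^T\!\!\int_A\eta^2L_h[J]_\tau\cdot dE\,dt=\int_{A_T}\eta^2\omega\cdot P
-2\int_0^T\!\!\int_A\eta\,(\nabla\eta\times P)\cdot dE\,dt .
\end{equation}
As $\dive\omega=0$, the first term on the right equals
\begin{equation}\label{f:first}
\int_{A_T}\delta_h(\eta^2\omega)\cdot\delta_hU
+\int_{A_T}\psi\,\omega\cdot\nabla(\eta^2)+o(1).
\end{equation}
Locally in $A$ and uniformly in time, the $L^2$ norms of $\delta_hU$ and $\psi$
are at most $Cr$ and $Cr^2$ respectively. Moreover
\[
\delta_h(\eta^2\omega)=\delta_h(\eta^2)\,\omega(\cdot+h)+\eta^2\delta_hf
-\eta^2\partial_t\delta_hU .
\]
The first two terms have norm at most $Cr$ in $L^2(A_T)$, and the third one
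contributes to \eqref{f:first} at most $\frac12\int_A\eta^2|\delta_hU_0|^2$.
Thus \eqref{f:first} is bounded above by $Cr^2+o(1)$.

Now consider the finite quantities
\[
m(h)=\int_0^T\!\!\int_A\eta^2\,|[J]_\tau(x+h)-\bar J(x)|^2\,d\mu\,dt,\qquad
\bar m=\sup_{|h|\le r}m(h).
\]
The last term of \eqref{f:test} is at most $Cr\,\bar m^{1/2}$. On the left we
write
\[
L_h[J]_\tau=(\bar J-[J]_\tau(\cdot+h))+(\bar J-[J]_\tau(\cdot-h))
-2(\bar J-[J]_\tau).
\]
By \eqref{f:unif}, Lemma~\ref{l:dir} and dominated convergence in $t$, the
left--hand side of \eqref{f:test} is at least $m(h)/(2\Lambda)-o(1)$. Hence
$\bar m\le Cr^2+Cr\,\bar m^{1/2}+o(1)$, and so $\bar m\le Cr^2+o(1)$. It remains
to integrate $m(h)$ over $\{|h|<r\}$ and to let $\tau\to0$.

(ii) The proof is the same, without the integration in time. The bound for
\eqref{f:first} now follows from $\|\delta_h(\eta^2\omega)\|_{L^2}\le Cr$.
\end{proof}

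\begin{lemma}\label{l:ren}
Let $E^1,E^2$ be multipliers for the same pair $(U,\omega)$. If
\[
\liminf_{r\to0}\big(\DD_r(E^1,Q)+\DD_r(E^2,Q)\big)<\infty
\]
for every compact $Q\subset A$, then $E^1=E^2$.
\end{lemma}

\begin{proof}
Let $\mu^i=\sigma(E^i)$. By Lemma~\ref{l:dir}, a subsequence of $[J]_\tau$
converges $(\mu^1+\mu^2)$--a.e., and its limit serves as $\bar J$ for both
multipliers. Setting $\bar n=n(\bar J)$ and $v=\mu^1-\mu^2$, we have
$\curl(\bar nv)=0$ in $A$.

We claim that $\curl(\bar n|v|)=0$ in $A$. Fix a vector field
$\Psi\in C^\infty_c(A)$ with support $Q_0$, and a compact neighborhood
$Q\subset A$ of $Q_0$. Let
\[
b_r(y)^2=r^{-5}\int_{\{|h|<2r\}}|J(y+h)-\bar J(y)|^2dh .
\]
From now on $r\to0$ along a sequence on which $\int_Qb_r^2\,d|v|\le C$. Put
$N_r=[n(J)]_r$. Since $n$ is Lipschitz continuous,
\begin{equation}\label{f:Nr}
|N_r(x)-\bar n(y)|+r|DN_r(x)|\le Cr\,b_r(y)\qquad\text{if }|x-y|\le r .
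\end{equation}
It follows that $[v]_rN_r-[\bar nv]_r$ and $[|v|]_rN_r-[\bar n|v|]_r$ tend to
zero in $L^1(Q_0)$. The same is true for the nonnegative function
$[|v|]_r-|[v]_r|$, by the lower semicontinuity of the total variation.

Let $R_r=\curl([v]_rN_r)$, and let $s_r\in\{-1,1\}$ be the sign of $[v]_r$, so
that $\curl(|[v]_r|N_r)=s_rR_r$ a.e. For every $\gamma\in C_c^\infty(A)$, the
previous remarks give
\begin{equation}\label{f:two}
\int_A\gamma R_r\cdot\Psi\to0,\qquad
\int_As_rR_r\cdot\Psi\to\int_A\bar n\cdot\curl\Psi\,d|v| .
\end{equation}
Since $\curl(\bar nv)=0$, for $x\in Q_0$ we have
\[
R_r(x)=\int\Big(\nabla\kappa_r(x-y)\times\big(N_r(x)-\bar n(y)\big)
+\kappa_r(x-y)\curl N_r(x)\Big)\,dv(y).
\]
Using \eqref{f:Nr} and $r|\nabla\kappa_r|+\kappa_r\le Cr^{-3/2}\kappa_r^{1/2}$,
we deduce that
\[
|R_r(x)|^2\le C\,[|v|]_r(x)\ r^{-3}\int_{\{|y-x|\le r\}}b_r^2\,d|v| .
\]
If $|\gamma|\le1$, then
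$(s_r-\gamma)^2[|v|]_r\le2(1-\gamma s_r)[|v|]_r\le4\big([|v|]_r-\gamma[v]_r\big)$.
Hence, by the Cauchy--Schwarz inequality,
\[
\limsup_{r\to0}\int_{Q_0}|s_r-\gamma|\,|R_r|
\le C\Big(|v|(A)-\int_A\gamma\,dv\Big)^{1/2},
\]
with $C$ independent of $\gamma$. The right--hand side can be made arbitrarily
small, and the claim follows from \eqref{f:two}.

We now apply Lemma~\ref{l:green}(ii) to the curl--free measure $\bar n|v|$, with
$W=U$. By Lemma~\ref{l:dir} we get
$0=\int_A\bar J\cdot\bar n\,d|v|=|v|(A)$.
\end{proof}

\begin{theorem}\label{t:uni}
Bean's model has at most one measure solution.
\end{theorem}

\begin{proof}
By Remark~\ref{r:VI}, two measure solutions have the same $U$, and hence the
same $\omega$. By Lemma~\ref{l:diff}(i) and Fatou's lemma, applied to a sequence
of compact sets exhausting $A$, the assumption of Lemma~\ref{l:ren} holds for
a.e.\ $t$.
\end{proof}

\section{The limit of the power law}\label{s:lim}

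The function $\sigma$ is linear along rays, so the convergence of the total
dissipation does not rule out oscillations of $|E_p|$. Strict convexity is
recovered at the next order in $1/p$.

\begin{lemma}\label{l:strong}
Let $Y=A$ or $Y=A_T$, and $q>1$. Assume that $E_p\rightharpoonup E$ in $L^q(Y)$
and that $E\in\partial I_\Delta(J)$ a.e. Set
\[
m_p=(E_p-E)\cdot(DF(E_p)-J),\qquad b_p=\sigma(E_p)-E_p\cdot J\ge0 .
\]
If $\limsup_{p\to\infty}p\int_Ym_p\le0$, then $E_p\to E$ in $L^r(Y)$ for
$1\le r<q$, and $p\,m_p\to0$, $p\,b_p\to0$ in $L^1(Y)$.
\end{lemma}

\begin{proof}
Let $w_p=\sigma(E_p)$, $w=\sigma(E)=E\cdot J$ and $\delta=s-1=1/(p-1)$. Since
$E\cdot DF(E_p)\le w\,w_p^\delta$, we have
$m_p\ge b_p+(w_p-w)(w_p^\delta-1)$. The function
$G_\delta(t)=\delta^{-1}\int_0^t(\tau^\delta-1)\,d\tau$ is convex, and for
$\delta\le(q-1)/2$ it differs from $G(t)=t\log t-t$ by at most $C\delta(1+t^q)$.
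Therefore
\begin{equation}\label{f:entropy}
\delta^{-1}m_p\ge\delta^{-1}b_p+G(w_p)-G(w)-C\delta\,(1+w_p^q+w^q).
\end{equation}
Integrating, and using $G\ge-1$, we first see that $b_p\to0$ in $L^1$. Thus
$w_p=b_p+E_p\cdot J$ converges weakly to $w$, and
$\liminf\int_YG(w_p)\ge\int_YG(w)$. Going back to \eqref{f:entropy}, we find that
$p\,b_p\to0$ in $L^1$ and $\int_YG(w_p)\to\int_YG(w)$. Since $G''(t)=1/t$,
\[
\frac{(w_p-w)^2}{4(w_p+w)}\le G(w_p)+G(w)-2G\Big(\frac{w_p+w}2\Big).
\]
By weak lower semicontinuity the integral of the right--hand side tends to zero,
and so $w_p\to w$ in $L^1$.

Write $E_p=w_p\,n(\hat J_p)$ with $\hat J_p\in\partial\Delta$, and $E=w\,n(J)$.
By \eqref{f:unif} we have $w_p|\hat J_p-J|^2\le2\Lambda b_p$, whence
\[
|E_p-E|\le C(w_pb_p)^{1/2}+C|w_p-w| .
\]
Thus $E_p\to E$ in $L^1$, and by interpolation in $L^r$ for $r<q$. In particular
$G(w_p)\to G(w)$ in $L^1$. By \eqref{f:entropy} the negative part of $p\,m_p$
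tends to zero in $L^1$, and by assumption so does the positive part.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{t:main}
Let $A\subset\R^3$ be a bounded Lipschitz domain, in either of the settings
{\rm(I)} and {\rm(II)}, and assume \eqref{f:hyp} and \eqref{f:data}. Let
$q=q(A,\Delta)>1$ be the exponent of Theorem~\ref{t:est}, with $q=2$ if $A$ is
convex. Then the following hold.
\begin{itemize}
\item[(i)] Bean's model has a solution $(U,E)$, every measure solution coincides
with it, and
\[
\int_0^T\|E(t)\|_{L^q(A)}^2\,dt\le C(A,\Delta)\int_0^T\|f(t)\|^2\,dt .
\]
\item[(ii)] As $p\to\infty$, the electric fields and the dissipations given by
the power law converge strongly: with $J=\curl U$,
\[
E_p\to E,\qquad E_p\cdot J_p\to E\cdot J\qquad\text{in }L^r(A_T),\quad 1\le r<q.
\]
\item[(iii)] $\displaystyle\lim_{p\to\infty}\sqrt p\,
\sup_{0\le t\le T}\|U_p(t)-U(t)\|=0$.
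\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{f:energy} and Theorem~\ref{t:est}, every sequence $p\to\infty$ has a
subsequence along which $U_p\rightharpoonup U$ in $H^1(0,T;\HH)$ and
$E_p\rightharpoonup E$ in $L^2(0,T;L^q(A))$. The limit satisfies \eqref{f:far},
the initial condition and the estimate in (i). For every $t$ we have
$U_p(t)\rightharpoonup U(t)$ and $\|\rho(J_p(t))\|_{L^p}\le(Cp)^{1/p}$. By
H\"older's inequality and lower semicontinuity,
$\|\rho(J(t))\|_{L^m}\le|A|^{1/m}$ for every finite $m$, that is, $U(t)\in\KK$.

By Young's inequality and Lemma~\ref{l:green}(i),
\[
\int_{A_T}\sigma(E_p)-\frac{|A_T|}p\le\int_{A_T}E_p\cdot J_p
=\int_0^T(f,U_p)+\frac12\|U_0\|^2-\frac12\|U_p(T)\|^2 .
\]
Passing to the limit by weak lower semicontinuity, and using
Lemma~\ref{l:green}(i) once more, we get
\begin{equation}\label{f:ident}
\int_{A_T}\sigma(E)\le\int_0^T(f,U)+\frac12\|U_0\|^2-\frac12\|U(T)\|^2
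=\int_{A_T}E\cdot J .
\end{equation}
As $E\cdot J\le\sigma(E)$, equality holds a.e., and $(U,E)$ is a solution. Now
(i), and the weak convergence of the whole family, follow from
Theorem~\ref{t:uni}.

When $p$ is so large that $s\le q$, Lemma~\ref{l:green}(i) applies to $E_p-E$
and $U_p-U$, and gives
\[
\int_0^t\!\!\int_A(E_p-E)\cdot(J_p-J)=-\frac12\|U_p(t)-U(t)\|^2
\qquad\forall t\in[0,T].
\]
Lemma~\ref{l:strong} then yields (iii) and the convergence of $E_p$. Finally,
$E_p\cdot J_p=\sigma(E_p)^s$ converges in measure to $\sigma(E)=E\cdot J$ and is
bounded in $L^{q/s}(A_T)$, which completes the proof of (ii).
\end{proof}

\section{The quasistatic evolution}\label{s:quasi}

Given $\lambda>0$ and $\overline U\in\HH\cap H^1_{\rm loc}(A)$, consider the
functionals
\[
\FF_p(W)=\PP_p(W)+\lambda\|W-\overline U\|^2\quad(W\in X_p),\qquad
\FF(W)=\lambda\|W-\overline U\|^2\quad(W\in\KK).
\]
In case (I) they describe one time step in \cite[Section~4]{CM}, where it is
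proved that the minimizer of $\FF_p$ converges to the minimizer of $\FF$. The
next theorem adds the electric field, a rate, and the following term in the
expansion of the minimum.

\begin{theorem}\label{t:step}
Let $U_p$ and $U$ be the minimizers of $\FF_p$ and $\FF$, let $E_p$ be
associated with $\curl U_p$ by \eqref{f:power}, and let
$\omega=2\lambda(\overline U-U)$. There is exactly one multiplier $E$ for
$(U,\omega)$. It is a function, $\|E\|_{L^q(A)}\le C(A,\Delta)\|\omega\|$, and
$E\in\partial I_\Delta(\curl U)$ a.e. Moreover $E_p\to E$ in $L^r(A)$ for
$1\le r<q$, $\|U_p-U\|=o(p^{-1/2})$, and, with $w=\sigma(E)$,
\[
\min\FF_p=\min\FF+\frac1p\int_A(w-w\log w)\,dx+o\Big(\frac1p\Big).
\]
\end{theorem}

\begin{proof}
The Euler equation is $\curl E_p=\omega_p:=2\lambda(\overline U-U_p)$, and
$\FF_p(U_p)\le\lambda\|\overline U\|^2$. As in the proof of
Theorem~\ref{t:main}, along subsequences $U_p\rightharpoonup U'\in\KK$ in $\HH$
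and $E_p\rightharpoonup E$ in $L^q(A)$. With
$\omega'=2\lambda(\overline U-U')$ we have $\curl E=\omega'$ and
\[
\int_A\sigma(E)\le\liminf_{p\to\infty}\,(\omega_p,U_p)\le(\omega',U')
=\int_AE\cdot\curl U' .
\]
Hence $E\in\partial I_\Delta(\curl U')$ a.e., and $(\omega',W-U')\le0$ for every
$W\in\KK$, so that $U'=U$. Uniqueness follows from Lemmas~\ref{l:diff}(ii)
and~\ref{l:ren}. In the notation of Lemma~\ref{l:strong}, for large $p$ we have
$\int_Am_p=-2\lambda\|U_p-U\|^2$. That lemma gives the convergence of $E_p$ and
the rate, and then Theorem~\ref{t:est} gives the bound on $E$. Finally, with
$w_p=\sigma(E_p)$,
\[
\begin{split}
\FF_p(U_p)-\FF(U)&=\frac1p\int_Aw_p^s-(\omega_p,U_p-U)-\lambda\|U_p-U\|^2\\
&=\frac1p\int_Aw_p^s-\int_A(w_p^s-w_p)-\int_Ab_p-\lambda\|U_p-U\|^2 .
\end{split}
\]
The last two terms are $o(1/p)$. Since $w_p\to w$ in $L^r$ for some $r>1$, we
have $w_p^s\to w$ and $p(w_p^s-w_p)\to w\log w$ in $L^1$.
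\end{proof}

Now take a partition $0=t_0<\dots<t_k=T$, let $\delta t_i=t_i-t_{i-1}$, and let
$f_i$ be the mean of $f$ on $(t_{i-1},t_i)$. Starting from $U_0$, define
$(U_i,E_i)$ as the pair $(U,E)$ given by Theorem~\ref{t:step} for
\[
\overline U=U_{i-1}+\delta t_i\,f_i,\qquad\lambda=\frac1{2\,\delta t_i}.
\]
This is the scheme of \cite{BL,CM}. For a sequence of partitions, indexed by
$m$, whose size tends to zero, let $U^m$ be the piecewise affine interpolation
of the $U_i$, and let $E^m=E_i$ on $(t_{i-1},t_i)$.

\begin{theorem}\label{t:quasi}
Let $(U,E)$ be the solution of Bean's model. Then $U^m\rightharpoonup U$ in
$H^1(0,T;\HH)$ and $E^m\rightharpoonup E$ in $L^2(0,T;L^q(A))$.
\end{theorem}

\begin{proof}
We have $\curl E_i=\omega_i:=f_i-(U_i-U_{i-1})/\delta t_i$. Comparing $U_i$ with
the competitor $U_{i-1}$ we get $\|\omega_i\|\le\|f_i\|$, so both sequences are
bounded. Every weak limit satisfies \eqref{f:far}, the constraint and the
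initial condition. Moreover
\[
\int_{A_T}\sigma(E^m)=\sum_i\delta t_i\,(\omega_i,U_i)
\le\sum_i\int_{t_{i-1}}^{t_i}(f,U_i)+\frac12\|U_0\|^2-\frac12\|U^m(T)\|^2,
\]
and $\|U_i-U^m(t)\|\le C\sqrt{\delta t_i}$ on $(t_{i-1},t_i)$. Hence the limit
satisfies \eqref{f:ident}, and it is the unique solution.
\end{proof}

\section{The role of the assumptions}\label{s:ex}

One may ask whether Theorem~\ref{t:main} holds for every convex body $\Delta$,
or with an exponent independent of the sample. We show that it does not.

We work in setting (I), with coordinates $(x,y,z)$ and canonical basis
$e_1,e_2,e_3$. Each sample below is the image of a ball under a homeomorphism of
$\R^3$, and so it has neither cavities nor handles. Let $J$ be divergence--free
in $\R^3$, with values in $\Delta$, and zero outside $A$. Lemma~\ref{l:pot},
applied in setting (II) to the Biot--Savart field of $J$, gives a potential which
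vanishes outside $A$. Projecting it on $\HH$, we find $U_0\in\KK$ with
$\curl U_0=J$. If $E\in L^1(A)$, $E\in\partial I_\Delta(J)$ and $f=\curl E$ is
smooth in $\overline A$, then $(U_0,E)$ is a stationary solution.

In the first example $\partial\Delta$ contains a piece of a cylinder. It can be
chosen of class $C^\infty$, so that only the lower bound in \eqref{f:hyp} fails.
The example reduces to a planar problem with a weight which is not $C^{1,1}$;
compare the role of $C^{1,1}$ weights for least gradient problems in \cite{JMN}.

\begin{prop}\label{p:nonex}
Let $B$ be the closed unit disk, and let
$B\times[-1,1]\subset\Delta\subset B\times\R$. There are a Lipschitz sample $A$
and $U_0\in\KK$ such that, for the uniform field $H_s=-te_3$, Bean's model has no
solution with $E\in L^1(A_T)$.
\end{prop}

\begin{proof}
Let $m(y)=\sqrt{1+|y|}$ and
\[
u_\pm=2\pm x+\tfrac23|y|^{3/2},\qquad u_0=\int_{|y|}^3m,\qquad
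u=\min\{u_+,u_-,u_0\}.
\]
The gradients of these functions have length $m$ a.e. Put $\Omega=\{u>0\}$ and
$A=\{(x,y)\in\Omega,\ |z|<m(y)\}$, which is a Lipschitz domain. If $v$ is
Lipschitz in $\R^2$, vanishes outside $\Omega$ and $|\nabla v|\le m$, then
$v\le u$ in $\Omega$. Indeed, from each point of $\Omega$ a curve of steepest
descent of $u_i$ reaches $\partial\Omega$, where $v=0\le u_i$, and $v-u_i$ is
nondecreasing along it.

Let $V=\chi_A\,u\nabla(z/m)$. This is $\max\{u,0\}$ times the gradient of the
truncation of $z/m$ between $-1$ and $1$. Hence, in $\R^3$,
\[
J:=\curl V=\chi_A\Big(\frac{u_y}m,\,-\frac{u_x}m,\,-\frac{z\,u_x\,m'}{m^2}\Big),
\]
and $J\in\partial B\times[-1/2,1/2]$ a.e.\ in $A$. Let $U_0\in\KK$ be the
projection of $V$ on $\HH$. For $W\in\KK$, the function $v=\frac12\int W_3\,dz$
satisfies $|\nabla v|\le m$, as one sees by integrating in $z$ the first two
components of $\curl W$. Therefore
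$(e_3,W)=2\int_\Omega v\le2\int_\Omega u=(e_3,U_0)$. So the constant $U_0$ solves
the variational inequality of Remark~\ref{r:VI} with $f=e_3$, and any solution
must have $U\equiv U_0$.

If a solution existed, there would be $E\in L^1(A)$ with $\curl E=e_3$ and
$E=a\,(u_y,-u_x,0)$, $a\ge0$. Then $E$ does not depend on $z$, and
$P=a\nabla u\in L^1(\Omega)$ satisfies $\dive P=-1$. Near the segment
$(-2,0)\times\{0\}$ we have $u=u_+$, and so $P=a\,(1,\sgn(y)\sqrt{|y|})$. Testing
the equation with $\psi(x)(1-|y|/\eps)_+$, we obtain
\begin{equation}\label{f:noflux}
\lim_{\eps\to0}\frac1\eps\int_{\{|y|<\eps\}}\psi(x)\,|P_2|\,dx\,dy=0
\qquad\forall\psi\in C_c^\infty(-2,0).
\end{equation}
On the other hand, let $0\le\varphi\in C_c^\infty(-3/2,-1/2)$ have integral one.
For $0<y<y_0$, with $y_0$ small, the gradient of $\varphi(x-2\sqrt y)$ is
orthogonal to $P$. Hence the nonnegative function
$\ell(y)=\int\varphi(x-2\sqrt y)\,P_2\,dx$ satisfies $\ell'=-1$ in $(0,y_0)$.
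Thus $\ell(y)\ge y_0-y$, in contradiction with \eqref{f:noflux}.
\end{proof}

In the second example $\rho^2$ is uniformly convex, but not of class $C^{1,1}$.

\begin{prop}\label{p:nonuni}
Let $A=(-1,1)^3$, $H_s=-te_3$, and let $\Delta$ be the intersection of the two
ellipsoids $\{\frac12(j_1^2\pm j_1)+j_2^2+j_3^2\le1\}$. For a suitable $U_0$
there are infinitely many solutions with Lipschitz continuous electric field.
\end{prop}

\begin{proof}
Let $u=1-\max\{|x|,|y|\}$, $J=\chi_A(u_y,-u_x,0)$ and $E=\big||x|-|y|\big|\,J$.
Then $\dive J=0$, $\curl E=e_3$ and $E\in\partial I_\Delta(J)$. Where $x>|y|$ we
have $J=e_2$, and $\partial I_\Delta(e_2)$ contains $(a,2,0)$ for $|a|\le1/2$.
Hence $E+\eps\nabla\psi$ has the same properties, for every smooth $\psi(x,y)$
with compact support in $\{|y|<x<1\}$ and every small $\eps$.
\end{proof}

The last example concerns the exponent. Here the source is smooth, but it is not
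uniform.

\begin{prop}\label{p:exp}
There is a smooth body $\Delta$ satisfying \eqref{f:hyp} such that, for every
$q>1$, one can find a Lipschitz sample $A$ and a stationary solution with
$f\in C_c^\infty(A)$ and $E\notin L^q(A)$.
\end{prop}

\begin{proof}
We write $x'=(x,y)$, also regarded as a complex number $\xi$, and $j=(j',j_3)$.
Let $\Delta$ be a smooth body of revolution about the third axis, with positive
curvatures and $0$ in its interior, which coincides near $e_3$ with
$\{j_3+|j'|^2/2\le1\}$.

Fix an integer $k\ge2$ with $k(q-1)\ge2$. Let
$\Sigma=\{0<|\xi|<1,\ |\arg\xi|<\pi/(2k)\}$, $\xi_0=2^{-1/k}$, and
\[
\Sigma_z=\xi_0+(1+z)(\Sigma-\xi_0),\qquad A=\{|z|<2,\ x'\in\Sigma_{|z|}\}.
\]
The set $A$ is a Lipschitz domain. Since $\Sigma$ is convex, for $z>0$ the set
$\Sigma_z$ contains the $cz$--neighborhood of $\Sigma$, for some $c>0$. The
function
\[
\varphi=\eps\log\left|\frac{(2\xi^k+1)(2-\xi^k)}{(2\xi^k-1)(2+\xi^k)}\right|
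\]
is a multiple of the Green function of $\Sigma$ with pole $\xi_0$. It is positive
in $\Sigma$, it vanishes on $\partial\Sigma$, and $\varphi=O(|\xi|^k)$ at the
origin. It is harmonic near the closure of a neighborhood
$\mathcal N\subset\{|x'|^2<3/2\}$ of $\partial\Sigma$. We take $\delta$ small,
and then $\eps$ so small that $|\varphi|+|\nabla\varphi|\le\delta/2$ in
$\mathcal N$.

\emph{The current.}
In $\mathcal N\times(0,\delta]$ put $\tau=z/\max\{z,\varphi\}$,
$h=(z-\varphi)_+$, and define $K=(K',K_3)$ by
\[
K'=-\tau\nabla\varphi+hx',\qquad
K_3=1-\tfrac12\tau^2|\nabla\varphi|^2-h^2+h\,x'\cdot\nabla\varphi .
\]
This field is locally Lipschitz. A direct computation in the two regions
$z<\varphi$ and $z>\varphi$ gives
\[
\dive K=0,\qquad K_3+\tfrac12|K'|^2=1-h^2\big(1-\tfrac12|x'|^2\big),\qquad
|K-e_3|\le C\delta .
\]
In particular $K\in\Delta$. For small $\gamma>0$ let
$\Gamma=\{x'\in\Sigma;\ \varphi<\gamma\}$, and let $\mathcal U$ be the union of
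the integral curves of $K$ issuing from $\Gamma\times\{0\}$, up to the height
$\delta$. Along these curves $|dx'/dz|\le C\delta$. Hence, for $\delta$ small,
they remain above $\mathcal N$, they satisfy $x'\in\Sigma_{z/2}$, and
$|d\varphi/dz|\le1$ along them. Thus $\mathcal U\subset A$, and following the
curves backwards we see that $\mathcal U$ contains
\[
\mathcal L=\{x'\in\Sigma,\ 0<z<\varphi(x')<\gamma/2\}.
\]

It remains to close the current lines. The flux density
$a=(\chi_{\mathcal U}K_3)(\cdot,\delta)$ satisfies $0\le a\le1-\delta^2/16$ and
$\int a=|\Gamma|$. Let $a_1$ be $|\Gamma|$ times a fixed smooth function with
integral one, compactly supported in $\Sigma\setminus\overline{\mathcal N}$. By
Bogovskii's theorem \cite{Bog} there is $b\in W^{1,3}_0(\Sigma_\delta)$ with
$\dive b=a-a_1$ and $\|b\|_{W^{1,3}}\le C\|a-a_1\|_{L^3}$. As $\gamma\to0$, both
$a_1$ and $b$ tend to zero uniformly. For $z>0$ we set
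\[
J=\begin{cases}
\chi_{\mathcal U}K-a_1e_3,&0<z<\delta,\\
\big(b,\,(1+\delta-z)(a-a_1)\big),&\delta<z<1+\delta,\\
0,&z>1+\delta,
\end{cases}
\]
and we extend $J'$ as an odd and $J_3$ as an even function of $z$. Then $J$ is
divergence--free in $\R^3$ and vanishes outside $A$. For $\gamma$ small it takes
values in $\Delta$, because the segment from $0$ to $(1-\delta^2/16)e_3$ is
interior to $\Delta$.

\emph{The electric field.}
Take $0\le\beta\in C_c^\infty(0,1)$, $\beta\not\equiv0$, and a smooth $\psi\ge0$
with $\psi=1$ on $[0,\gamma/4]$ and $\psi=0$ on $[\gamma/3,\infty)$. Define $E=0$
outside $\mathcal L$, and
\[
E=\psi(\varphi)\beta(\tau)\nabla\tau
=\frac{\psi(\varphi)\beta(\tau)}{\varphi}\,(K',1)\qquad\text{in }\mathcal L .
\]
In $\mathcal L$ we have $J=K\in\partial\Delta$, and $(K',1)$ is an outer normal
to $\Delta$ at $K$. So $E\in\partial I_\Delta(J)$. The field $E$ is smooth in
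$A$, since $\partial\Sigma\times\{0\}\subset\partial A$, and
$\curl E=\psi'(\varphi)\beta(\tau)\nabla\varphi\times\nabla\tau\in C_c^\infty(A)$.
Integrating in $z$, we see that $\int_A|E|^r$ is comparable to
$\int_\Sigma\psi(\varphi)^r\varphi^{1-r}dx'$. This integral is finite for $r=1$,
and it diverges at the origin for $r=q$.
\end{proof}

\section{Further remarks}

\noindent\textit{The normalization of the power law.}
In \cite[Section~3]{CM} the right--hand side of \eqref{f:power} carries a factor
$c/p$. Theorem~\ref{t:main} holds for this law as well. We now have
$J_p=\lambda_pDF(E_p)$ with $\lambda_p=(p/c)^{s-1}=1+O(p^{-1}\log p)$, so that
Theorem~\ref{t:est} applies with $W=U_p/\lambda_p$, and the weak limit is
identified as before. With $m_p$ as in Lemma~\ref{l:strong},
\[
\int_0^t\!\!\int_Am_p=-\frac{\|U_p(t)-U(t)\|^2}{2\lambda_p}
+\Big(1-\frac1{\lambda_p}\Big)\int_0^t\big(\partial_t(U_p-U),U\big).
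\]
After an integration by parts in time, the last term is bounded by
$C|\lambda_p-1|\sup_t\|U_p-U\|$. By \eqref{f:entropy} the left--hand side is at
least $-C/p$. Hence $\sup_t\|U_p-U\|=O(p^{-1/2})$, the last term is $o(1/p)$, and
Lemma~\ref{l:strong} applies.

\medskip

\noindent\textit{Absence of concentrated losses.}
By Theorem~\ref{t:main} and H\"older's inequality, the heat produced during
$[0,T]$ in a measurable part $A'$ of the sample is at most
\[
C\,T^{1/2}\,|A'|^{1-1/q}\,\|\partial_tH_s\|_{L^2(\OO\times(0,T))} .
\]
Thus, in spite of the analogy with perfect plasticity discussed in \cite{Pr04},
under our assumptions Bean's model has no counterpart of slip surfaces.

\medskip

\noindent\textit{Questions left open.}
The samples in Propositions~\ref{p:nonex} and~\ref{p:exp} have reentrant edges.
We do not know whether an integrable electric field exists for every convex body
$\Delta$ when the sample is convex, nor whether, under \eqref{f:hyp}, one can take
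$q=2$ for every smooth sample.

\end{document}
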